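\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\def\C{\mathbb C}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\n{\mathfrak n}
\def\bb{\mathfrak b}
\def\U{\mathcal U}
\def\cO{\mathcal O}
\def\R{\mathfrak R}
\def\ot{\otimes}
\def\<{\langle}
\def\>{\rangle}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ind{\operatorname{Ind}}
\def\tr{\operatorname{tr}}
\def\sgn{\operatorname{sgn}}

\begin{document}

\title[The Peter-Weyl theorem for the big cell]
{An elementary proof of the Peter-Weyl theorem for the big cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Styrkas decomposes the regular functions on the big cell of a
simple complex group into the bimodules $P_\lambda^*\ot_{Z(\g)}P_\lambda$,
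where $P_\lambda$ runs over the big projective modules in the integral blocks
of the category $\cO$. We give a short proof which treats regular and singular
blocks together and uses only textbook facts. A linear relation between matrix
elements is reduced to zero directly, by moving central elements across the
tensor sign twice. No deformation of projective modules or reduction to rank
one is needed. We also give short proofs of the companion theorems on
projective generators and on Whittaker vectors.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction.}

Let $G$ be a simply connected simple complex group with Lie algebra $\g$. The
classical Peter-Weyl decomposition of its algebra of regular functions,
\begin{equation}
\R(G)\cong\bigoplus_{\lambda\in\mathbf P^+}L_\lambda^*\ot L_\lambda ,
\end{equation}
makes two assertions. The matrix elements of the simple finite-dimensional
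modules span $\R(G)$, and bilinearity accounts for all linear relations
between them.

Matrix elements of modules in the category $\cO$ with integral weights are
functions on the big cell $G_0=N_-TN_+$. Frenkel and Styrkas \cite{FS}
observed that those of the big projective modules $P_\lambda$ span $\R(G_0)$,
and worked out the case of $SL(2,\C)$. New relations appear here, because an
element of the center $Z(\g)$ of the enveloping algebra need not act by a
scalar, and can be moved from the vector to the covector. The main theorem of
Styrkas \cite{St} says that there are no others:
\begin{equation}
\label{eq:main}
\R(G_0)\cong\bigoplus_{\lambda\in-\mathbf P^{++}}\mathbb M(P_\lambda)
\cong\bigoplus_{\lambda\in-\mathbf P^{++}}P_\lambda^*\ot_{Z(\g)}P_\lambda
\end{equation}
as $\g\oplus\g$-modules, where $\mathbb M(V)$ is the span of the matrix
elements of $V$.

The proof in \cite{St} compares characters, computed from explicit
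differential operators and from a filtration by Loewy length. The relations
are found by deforming $P_\lambda$, passing to subgeneric parameters, and
calculating for $\mathfrak{sl}(2,\C)$. A closely related earlier result is due
to Backelin \cite{Ba}. He identified the object of the category $\cO$ for
$\g\oplus\g$ that corresponds to the identity functor with the invariants of
the center in a big projective module. One can also deduce \eqref{eq:main}
from Soergel's Struktursatz and Endomorphismensatz \cite{So}, which have
geometric proofs as well \cite{BG,BR}. The difficulty is then contained in
those two theorems.

In this paper we prove \eqref{eq:main} without assuming any of these results.
Write $P=P_\lambda$. We establish two facts: every module in the block of $P$
is a quotient of the kernel of a map $d:P^a\to P^b$, and every map between
sums of copies of $P$ is a matrix over $Z(\g)$. The first fact gives the
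spanning property. A relation between matrix elements is a vector $v\in P^n$
together with a covector $\xi$ vanishing on $\U(\g)v$. Applied to $\U(\g)v$,
the first fact and the injectivity of $P$ give $v=Aq$, $dq=0$ and
$\xi A=\zeta d$, for some map $A:P^a\to P^n$, vector $q$ and covector $\zeta$.
By the second fact, the corresponding element $[\xi,v]=\sum\xi_i\ot v_i$ of
$P^*\ot_{Z(\g)}P$ satisfies
\begin{equation}
\label{eq:idea}
[\xi,v]=[\xi,Aq]=[\xi A,q]=[\zeta d,q]=[\zeta,dq]=0 .
\end{equation}
Thus we never compute the size of either side of \eqref{eq:main}.

Both facts have known sources. The first is a variant of the dominant
dimension property, from which K\"onig, Slung\aa rd and Xi \cite{KSX} derived
the Struktursatz. We obtain it in a few lines by restricting functions from
$G$ to a Borel subgroup. The second is the surjectivity part of the
Endomorphismensatz, and we prove it by Bernstein's trace method \cite{Be}.
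Since the structure of $\End(P)$ is not needed, the method reduces to one
dimension count for all blocks at once. Our contribution is the direct argument
\eqref{eq:idea} and this shortened route to its two inputs.

At the end we prove two companion theorems of \cite{St}: the description of
$\R(G_0)$ by projective generators, and the Borel-Weil realization of
$P_\lambda$ by Whittaker vectors. They are not used in the proof of
\eqref{eq:main}. We do not discuss the Loewy series or the quantum analogues
considered in \cite{St}.

\section{Notation and preliminaries.}

\subsection{The category $\cO$}

Fix a triangular decomposition $\g=\n_-\oplus\h\oplus\n_+$, with Chevalley
generators $\mathbf e_i,\mathbf h_i,\mathbf f_i$ and corresponding subgroups
$N_-,T,N_+$. Put $B_\pm=TN_\pm$, $\bb_+=\h\oplus\n_+$, $\U=\U(\g)$ and
$Z=Z(\g)$. Let $\mathbf P$ be the weight lattice, $\mathbf P^+$ the set of
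dominant integral weights, and $\rho$ the half-sum of the positive roots. The
Weyl group $W$ has the dot action $w\cdot\mu=w(\mu+\rho)-\rho$. Each dot orbit
in $\mathbf P$, regular or not, has exactly one point in
$-\mathbf P^{++}=-\rho-\mathbf P^+$.

From now on $\cO$ denotes the integral part of the Bernstein-Gelfand-Gelfand
category. Its objects are the finitely generated, locally $\n_+$-finite
$\g$-modules with a weight decomposition $V=\bigoplus_{\mu\in\mathbf P}V[\mu]$.
We write $M_\mu$, $L_\mu$ and $P_\mu$ for the Verma module of highest weight
$\mu$, its simple quotient, and the projective cover of the latter. The
modules $P_\lambda$ with $\lambda\in-\mathbf P^{++}$ are called big. We use
the following standard facts \cite[Chapters 1, 3, 4]{Hu}.

\begin{enumerate}
\item[(O1)] Objects of $\cO$ have finite length, and
$\dim\Hom(P_\mu,V)=[V:L_\mu]$. Central characters split $\cO$ into blocks
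$\cO_\lambda$, $\lambda\in-\mathbf P^{++}$. The simple objects of
$\cO_\lambda$ are the $L_\mu$ with $\mu\in W\cdot\lambda$.
\item[(O2)] Contragredient duality is an anti-equivalence of $\cO$ fixing the
simple modules. Tensoring with a finite-dimensional $\g$-module commutes with
this duality and preserves projectives.
\item[(O3)] If $\lambda\in-\mathbf P^{++}$, then $M_\lambda=L_\lambda$, and
this module is the socle of $M_\mu$ for every $\mu\in W\cdot\lambda$. The
simple module $M_{-\rho}$ is projective.
\item[(O4)] Projectives have Verma flags, and $(P_\mu:M_\nu)=[M_\nu:L_\mu]$.
\end{enumerate}

The restricted dual $V^*=\bigoplus_\mu V[\mu]^*$ is a $\g$-module by
$\<x\xi,v\>=-\<\xi,xv\>$, and a right $Z$-module by $\xi z=\xi\circ z$. The
functor $V\mapsto V^*$ is exact.

Modules over algebraic groups are always assumed rational. Every $V\in\cO$ is
a $B_+$-module, and $V^*$ is a $B_-$-module. For a finite-dimensional
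$B_+$-module $F$ put
\begin{equation}
\Ind F=\U\ot_{\U(\bb_+)}(F\ot\C_{-\rho}).
\end{equation}
This functor is exact, so $\Ind F$ has a Verma flag in which $M_\mu$ occurs
$\dim F[\mu+\rho]$ times. For a finite-dimensional $G$-module $E$ the tensor
identity gives $\Ind E\cong E\ot M_{-\rho}$.

\subsection{Invariants of the Weyl group}

Let $S=\C[\h^*]$, with the linear action of $W$. We identify $Z$ with $S^W$ by
the Harish-Chandra isomorphism, so that $z$ acts on $M_\mu$ by $z(\mu+\rho)$.
By Chevalley's theorem \cite{Ch}, $S$ is a free $Z$-module of rank $|W|$. Let
$J\subset S$ be the ideal generated by the invariants vanishing at $0$. Then
$H=S/J$ is a graded algebra of dimension $|W|$.

Let $\pi\in S$ be the product of the positive coroots. It divides every
skew-invariant polynomial, so we can define
\begin{equation}
Df=\pi^{-1}\sum_{w\in W}\sgn(w)\,wf\in Z,\qquad \ell(f)=(Df)(0),
\qquad f\in S.
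\end{equation}
The map $D$ is $Z$-linear, so $\ell$ descends to $H$. The next statement is
the classical Poincar\'e duality for $H$; we recall an argument going back to
Steinberg \cite{Ste}.

\begin{prop}
\label{thm:duality}
The functional $\ell$ does not vanish on any nonzero ideal of $H$.
\end{prop}

\begin{proof}
The ideal $K=\{f\in H\mid\ell(fH)=0\}$ is graded, because $D$ is homogeneous.
Suppose that $K\ne0$, and let $f\in S$ represent a nonzero homogeneous element
of top degree in $K$. Then $\mathbf h_if\in J$ for all $i$. If $s_i$ is the
corresponding simple reflection, the operator $\mathbf h_i^{-1}(1-s_i)$ on $S$
is $Z$-linear, and so preserves $J$. Applying it to $\mathbf h_if$ gives
$f+s_if\in J$. Hence $wf\equiv\sgn(w)f$ modulo $J$ for all $w\in W$, and
\[
|W|\,f\equiv\pi\,Df\equiv\pi\,\ell(f)=0\pmod J .
\]
This is a contradiction.
\end{proof}

\section{Matrix elements as functions on the big cell.}

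Write $\R=\R(G_0)$. The left and right regular actions of $x\in\g$ on $\R$ are
\[
(\varrho_1(x)\varphi)(g)=\frac d{dt}\varphi(e^{-tx}g)\Big|_{t=0},\qquad
(\varrho_2(x)\varphi)(g)=\frac d{dt}\varphi(ge^{tx})\Big|_{t=0}.
\]
A regular function on $G_0$ is determined by its Taylor series at the identity
$e$. We may therefore regard $\R$ as a subspace of the full dual $\U^*$, by
putting $\varphi(u)=(\varrho_2(u)\varphi)(e)$ for $u\in\U$. The two actions
become $(\varrho_1(x)\varphi)(u)=-\varphi(xu)$ and
$(\varrho_2(x)\varphi)(u)=\varphi(ux)$.

For $V\in\cO$, matrix elements define a homomorphism of $\g\oplus\g$-modules
\begin{equation}
\Phi:V^*\ot V\to\U^*,\qquad \Phi(\xi\ot v)(u)=\<\xi,uv\>,
\end{equation}
whose image is denoted $\mathbb M(V)$. The following is a form of Frobenius
reciprocity, proved as usual by evaluation at $e$; compare \cite{FS,St}.

\begin{prop}
\label{thm:reciprocity}
Under $\varrho_2$, the space $\R$ is a union of modules from $\cO$. For every
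$V\in\cO$ we have $\mathbb M(V)\subset\R$, and the map
$\xi\mapsto\Phi(\xi\ot\,\cdot\,)$ is an isomorphism
\begin{equation}
V^*\cong\Hom_{\varrho_2}(V,\R),
\end{equation}
where $\g$ acts on the right hand side through $\varrho_1$.
\end{prop}

\begin{proof}
The variety $G_0\cong N_-\times B_+$ is stable under left shifts by $B_-$ and
right shifts by $B_+$. So $\R$ is a rational $B_-\times B_+$-module, and its
finitely generated $\varrho_2$-submodules lie in $\cO$.

The formula $\varphi(nb)=\<n^{-1}\xi,bv\>$, with $n\in N_-$ and $b\in B_+$,
defines a regular function on $G_0$. Differentiating it gives
$\varphi(u_-u_+)=\<\xi,u_-u_+v\>$ for $u_-\in\U(\n_-)$ and $u_+\in\U(\bb_+)$.
Thus $\Phi(\xi\ot v)=\varphi\in\R$.

Finally, let $\gamma:V\to\R$ be a homomorphism, and put
$\xi(v)=\gamma(v)(e)$. Then $\gamma(v)(u)=\xi(uv)$, and no other functional
has this property. It remains to see that $\xi$ is in the restricted dual.
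Since $V$ is finitely generated, $\gamma(V)$ lies in a finite sum of
$\varrho_1$-weight spaces. A function of left weight $\mu$ and right weight
$\nu$ vanishes at $e$ unless $\mu+\nu=0$. So $\xi$ vanishes on all but
finitely many $V[\nu]$.
\end{proof}

Let $\R_\lambda$ be the generalized eigenspace of $\varrho_2(Z)$ for the
central character of $\cO_\lambda$. Applying the proposition to the inclusions
of finitely generated submodules into $\R$, we get

\begin{cor}
\label{thm:blocks}
We have $\R=\bigoplus_{\lambda\in-\mathbf P^{++}}\R_\lambda$ and
$\R_\lambda=\sum_{V\in\cO_\lambda}\mathbb M(V)$.
\end{cor}

\section{Big projective modules and the center.}

\subsection{Induction from the Borel subgroup}

We begin with some well-known properties of the big projective modules,
see \cite{Ir,Hu}.

\begin{prop}
\label{thm:big}
For a finite-dimensional $G$-module $E$, the module $\Ind E$ is a direct sum
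of big projectives $P_\lambda$ with $E[\lambda+\rho]\ne0$. Moreover, the
following hold for every $\lambda\in-\mathbf P^{++}$.
\begin{enumerate}
\item[(a)] The module $P_\lambda$ is injective and contains $L_\lambda$. Every
module in $\cO_\lambda$ with a Verma flag embeds in some $P_\lambda^b$.
\item[(b)] We have $(P_\lambda:M_\mu)=1$ for all $\mu\in W\cdot\lambda$, and
$\dim\End(P_\lambda)=|W\cdot\lambda|$.
\end{enumerate}
\end{prop}

\begin{proof}
A simple submodule of a module with a Verma flag embeds in one of the Verma
factors, so by (O3) its highest weight is in $-\mathbf P^{++}$. The module
$\Ind E=E\ot M_{-\rho}$ is projective and self-dual by (O2) and (O3). Hence
its simple quotients also have highest weights in $-\mathbf P^{++}$, and it is
a sum of big projectives. A summand $P_\lambda$ contributes a Verma factor
$M_\lambda$, which forces $E[\lambda+\rho]\ne0$.

Now let $E$ be simple with lowest weight $\lambda+\rho$. The $B_+$-map
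$E\to\C_{\lambda+\rho}$ induces a surjection $\Ind E\to L_\lambda$. So
$P_\lambda$ is a summand of $\Ind E$, which is injective by self-duality. Any
module in $\cO_\lambda$ with a Verma flag has socle of the form $L_\lambda^b$.
In particular $L_\lambda\subset P_\lambda$, and by injectivity the inclusion
$L_\lambda^b\subset P_\lambda^b$ extends to an embedding of the whole module.
This proves (a).

For $\mu\in W\cdot\lambda$ the weight $\mu+\rho$ of $E$ is extreme, so
\[
1\le[M_\mu:L_\lambda]=(P_\lambda:M_\mu)\le\dim E[\mu+\rho]=1 .
\]
It follows that $\dim\End(P_\lambda)=[P_\lambda:L_\lambda]=|W\cdot\lambda|$.
\end{proof}

\begin{prop}
\label{thm:kernel}
Every $V\in\cO_\lambda$ is a quotient of the kernel of a homomorphism
$d:P_\lambda^a\to P_\lambda^b$, for some $a,b\ge0$.
\end{prop}

\begin{proof}
Choose a finite-dimensional $B_+$-submodule $V_0$ generating $V$, and put
$F_0=V_0\ot\C_\rho$. Then $V$ is a quotient of $\Ind F_0$. Embed $F_0$ in
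$\C[B_+]^n$ by its matrix elements. The restriction map
$\C[G]^n\to\C[B_+]^n$ is onto, so $F_0$ lies in the image of a
finite-dimensional $G$-submodule $E\subset\C[G]^n$. Let $F\subset E$ be the
preimage of $F_0$. Then $V$ is a quotient of the first term of the exact
sequence
\[
0\to\Ind F\to\Ind E\to\Ind(E/F)\to0 .
\]
Project this sequence to $\cO_\lambda$. By Proposition \ref{thm:big}, the
middle term becomes $P_\lambda^a$. The last term still has a Verma flag, so it
embeds in some $P_\lambda^b$.
\end{proof}

\subsection{The action of the center}

Fix a finite-dimensional $G$-module $E$, with set of weights $X$ and
multiplicities $m_\nu=\dim E[\nu]$. For $f\in S$ put
\begin{equation}
(\tau_\nu f)(y)=f(y+\nu),\qquad f_E=\sum_{\nu\in X}m_\nu\,\tau_\nu f .
\end{equation}
The map $f\mapsto f_E$ commutes with $W$. For $z\in Z$ consider the partial
trace $t_E(z)=(\tr_E\ot1)(\Delta z)\in\U$, where $\Delta$ is the coproduct of
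$\U$. It is central, because $\Delta z$ commutes with $x\ot1+1\ot x$ for all
$x\in\g$. If $z$ annihilates $E\ot V$, then $t_E(z)$ annihilates $V$. The
following formula is due to Bernstein \cite{Be}.

\begin{prop}
\label{thm:trace}
For every $f\in S$ we have $t_E(Df)=D(f_E)$.
\end{prop}

\begin{proof}
Let $y\in\mathbf P$ lie deep in the dominant chamber. Weyl's character and
dimension formulas give
\[
E\ot L_{y-\rho}\cong\bigoplus_{\nu\in X}L_{y+\nu-\rho}^{\,m_\nu},\qquad
\dim L_{y-\rho}=\pi(y)/\pi(\rho).
\]
The trace of $t_E(z)$ on $L_{y-\rho}$ equals the trace of $z$ on
$E\ot L_{y-\rho}$. So the polynomials $\pi\,t_E(z)$ and $(\pi z)_E$ agree at
$y$. Such $y$ are Zariski dense, so these polynomials are equal. For $z=Df$ we
obtain $\pi\,t_E(Df)=\sum_w\sgn(w)(wf)_E=\pi\,D(f_E)$.
\end{proof}

\begin{prop}
\label{thm:center}
For every $\lambda\in-\mathbf P^{++}$ the map $Z\to\End(P_\lambda)$ is onto.
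\end{prop}

\begin{proof}
Every integral weight occurs in some $E$, so it is enough to show that
\begin{equation}
\label{eq:center}
Z\to\prod_{\lambda\in-\mathbf P^{++},\ \lambda+\rho\in X}\End(P_\lambda)
\end{equation}
is onto. The set $X$ is a union of $W$-orbits, so the target has dimension
$|X|$ by Proposition \ref{thm:big}(b). Let $I$ be the kernel. We must show
that $\dim Z/I\ge|X|$.

Let $f\in IS$. Then $Df\in I$, so $Df$ annihilates $E\ot M_{-\rho}$ by
Proposition \ref{thm:big}. Hence $t_E(Df)$ annihilates $M_{-\rho}$, and
Proposition \ref{thm:trace} gives
\begin{equation}
\label{eq:vanishing}
\sum_{\nu\in X}m_\nu\,\ell(\tau_\nu f)=D(f_E)(0)=t_E(Df)(0)=0 .
\end{equation}

The algebra homomorphism $\tau=(\tau_\nu):S\to\prod_{\nu\in X}H$ is onto by
the Chinese remainder theorem, since the kernel of its $\nu$-th component has
zero set $\{\nu\}$. Therefore $\tau(IS)$ is an ideal, and so is a product of
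ideals $K_\nu\subset H$. By \eqref{eq:vanishing} we have $\ell(K_\nu)=0$, so
$K_\nu=0$ by Proposition \ref{thm:duality}. Thus $S/IS$ maps onto
$\prod_{\nu\in X}H$, and Chevalley's theorem yields
\[
|W|\,\dim Z/I=\dim S/IS\ge|W|\,|X| . \qedhere
\]
\end{proof}

\section{The structure of $\R(G_0)$.}

\subsection{The Peter-Weyl theorem}

We are ready to prove the main result.

\begin{thm}
\label{thm:Peter-Weyl}
For every $\lambda\in-\mathbf P^{++}$ the map $\Phi$ induces an isomorphism
$P_\lambda^*\ot_ZP_\lambda\to\R_\lambda$. Consequently, as
$\g\oplus\g$-modules,
\begin{equation}
\R(G_0)=\bigoplus_{\lambda\in-\mathbf P^{++}}\mathbb M(P_\lambda)
\cong\bigoplus_{\lambda\in-\mathbf P^{++}}P_\lambda^*\ot_{Z(\g)}P_\lambda .
\end{equation}
\end{thm}

\begin{proof}
Put $P=P_\lambda$. The map $\Phi$ factors through $P^*\ot_ZP$ because $Z$ is
central. For $\xi=(\xi_i)\in(P^n)^*$ and $v=(v_i)\in P^n$, write
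$[\xi,v]=\sum_i\xi_i\ot v_i\in P^*\ot_ZP$. Every element of $P^*\ot_ZP$ has
this form, and $\Phi[\xi,v]$ is the functional $u\mapsto\<\xi,uv\>$. By
Proposition \ref{thm:center}, any homomorphism $A:P^a\to P^n$ is a matrix
over $Z$. Therefore
\begin{equation}
\label{eq:move}
[\xi,Aq]=[\xi\circ A,q],\qquad q\in P^a .
\end{equation}

\emph{Surjectivity.} Let $V\in\cO_\lambda$, $\xi\in V^*$ and $v\in V$.
Proposition \ref{thm:kernel} provides a submodule $Q\subset P^a$ and a
surjection $p:Q\to V$. Choose $q\in Q$ with $p(q)=v$, and extend $\xi\circ p$
to $\xi'\in(P^a)^*$. Then $\Phi(\xi\ot v)=\Phi[\xi',q]$. These matrix elements
span $\R_\lambda$ by Corollary \ref{thm:blocks}.

\emph{Injectivity.} Suppose that $\Phi[\xi,v]=0$. This means that $\xi$
vanishes on the submodule $V=\U v$ of $P^n$. By Proposition \ref{thm:kernel}
there are a map $d:P^a\to P^b$ and a surjection $p:\ker d\to V$. Choose
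$q\in\ker d$ with $p(q)=v$. Since $P^n$ is injective, $p$ extends to a
homomorphism $A:P^a\to P^n$. The functional $\xi\circ A$ vanishes on $\ker d$,
so it equals $\zeta\circ d$ for some $\zeta\in(P^b)^*$. Using \eqref{eq:move}
twice, we find
\[
[\xi,v]=[\xi,Aq]=[\xi\circ A,q]=[\zeta\circ d,q]=[\zeta,dq]=0 . \qedhere
\]
\end{proof}

A central subgroup $\Gamma\subset G$ acts on $\R_\lambda$, by right shifts,
through the character $\lambda$. So the theorem for $G/\Gamma$ follows by
keeping the summands with $\lambda$ trivial on $\Gamma$.

\subsection{Projective generators}

Put $\mathcal P_\lambda=\bigoplus_{\mu\in W\cdot\lambda}P_\mu$ and
$\mathcal A_\lambda=\End(\mathcal P_\lambda)$. Here a single move across the
tensor sign is enough.

\begin{thm}
For every $\lambda\in-\mathbf P^{++}$ the map $\Phi$ induces an isomorphism of
$\g\oplus\g$-modules
$\mathcal P_\lambda^*\ot_{\mathcal A_\lambda}\mathcal P_\lambda\to\R_\lambda$.
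\end{thm}

\begin{proof}
The map is well defined because $\mathcal A_\lambda$ commutes with $\U$. It is
onto because $P_\lambda$ is a summand of $\mathcal P_\lambda$. Define
$[\xi,v]$ as before, now for $v\in\mathcal P_\lambda^n$. The analogue of
\eqref{eq:move} holds by the definition of $\mathcal A_\lambda$. Suppose that
$\xi$ vanishes on $\U v$. Choose
$A:\mathcal P_\lambda^a\to\mathcal P_\lambda^n$ with image $\U v$, and $q$
with $Aq=v$. Then $[\xi,v]=[\xi\circ A,q]=0$.
\end{proof}

\subsection{Whittaker vectors and the Borel-Weil realization}

Let $\overline\R_\lambda=\prod_\mu\R_\lambda[\mu]$ be the product of the
$\varrho_1$-weight spaces of $\R_\lambda$. Fix nonzero complex numbers
$\eta_i$, one for each simple root. The space of Whittaker vectors
\begin{equation}
Y_\lambda=\{\varphi\in\overline\R_\lambda\mid
\varrho_1(\mathbf f_i)\varphi=\eta_i\varphi\text{ for all }i\}
\end{equation}
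is a $\g$-module under $\varrho_2$.

\begin{thm}
For every $\lambda\in-\mathbf P^{++}$ we have $Y_\lambda\cong P_\lambda$.
\end{thm}

\begin{proof}
We first check that $Y_\lambda$ is a union of modules from $\cO_\lambda$.
Under $\varrho_1$, the module $\R_\lambda$ is a quotient of a sum of copies of
$P_\lambda^*$, so its weights are bounded below. A nonzero
$\varphi\in Y_\lambda$ therefore has a nonzero component $\varphi_\mu$ with
$\mu$ minimal. Since
$\varrho_1(\mathbf f_i)\varphi_\mu=\eta_i\varphi_{\mu-\alpha_i}=0$ for every
simple root $\alpha_i$, this component is a lowest weight vector, and so
$-\mu\in W\cdot\lambda$. Projection to these finitely many components thus
embeds the $\varrho_2$-module $Y_\lambda$ in $\R_\lambda$, which proves the
claim.

For $V\in\cO_\lambda$, Proposition \ref{thm:reciprocity} identifies
$\Hom_{\varrho_2}(V,\overline\R_\lambda)$ with $\prod_\mu V^*[\mu]$, the full
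linear dual of $V$. Hence
\begin{equation}
\Hom(V,Y_\lambda)\cong
\Hom_\C\Bigl(V\Big/\sum_i(\mathbf f_i+\eta_i)V,\ \C\Bigr).
\end{equation}
If $V$ has a Verma flag of length $k$, then it is free of rank $k$ over
$\U(\n_-)$, and this space has dimension $k$. By (O4) and
Proposition \ref{thm:big}(b), for $\mu\in W\cdot\lambda$ we get
\[
\dim\Hom(P_\mu,Y_\lambda)=\sum_{\nu\in W\cdot\lambda}(P_\mu:M_\nu)
=\sum_{\nu\in W\cdot\lambda}[M_\nu:L_\mu]=[P_\lambda:L_\mu].
\]
So $Y_\lambda$ lies in $\cO_\lambda$ and has the same length as $P_\lambda$.

Taking $V=M_\lambda=L_\lambda$ gives $\dim\Hom(L_\lambda,Y_\lambda)=1$. For
any other $\mu\in W\cdot\lambda$ we have $\<\mu,\mathbf h_i\>\ge0$ for some
$i$. Then $\mathbf f_i$ is locally nilpotent on $L_\mu$, so
$\mathbf f_i+\eta_i$ is invertible there, and $\Hom(L_\mu,Y_\lambda)=0$. Thus
$Y_\lambda$ has socle $L_\lambda$, and embeds in the injective module
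$P_\lambda$. The lengths agree, so the embedding is an isomorphism.
\end{proof}

\end{document}
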